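\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title{From synchronous to asynchronous design: The effect of the mean on optimal rates for estimating the covariance kernel in functional data analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

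\begin{abstract}
We determine how an unknown mean function affects the minimax rate for estimating the covariance kernel from $n$ noisy curves, each observed at $p$ deterministic points which may differ between curves. This question was raised by \citet{BH}. If the mean is H\"older smooth of order $\alpha$, and the kernel of order $\gamma$ on either side of the diagonal, then the least favourable design adds the term $(np)^{-2\alpha}$ to the rate. The resulting rate is exact in $L_r$ for all $r<\infty$. In the supremum norm it is exact outside a logarithmic window of values of $p$, within which our bounds differ by at most $(\log n)^{1/4}$. The mean leaves the supremum norm rate unchanged for all designs and all $p$ if and only if $\alpha\ge\gamma/(4\gamma+2)$. For shifted grids with arbitrary offsets we find the exact supremum norm rate of each individual design. Our estimators centre the data within small blocks of neighbouring observations from different curves, and do not need a consistent estimate of the mean. We also obtain a central limit theorem with the same limit as for fully observed, centred curves.
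\end{abstract}

\noindent{\itshape Keywords.}\quad asynchronous design, covariance kernel, functional data, minimax optimality, rough mean function, supremum norm

\section{Introduction}

The covariance kernel describes how random curves vary around their mean. It is the input to principal component analysis, to functional regression and to the construction of confidence bands. In practice it has to be estimated from noisy values of the curves at finitely many design points, and the mean function enters as a nuisance parameter.

The role of this nuisance parameter depends on the design. If all curves are observed at the same points, the design is called synchronous, and the mean cancels from the empirical covariance matrix. If the points differ between curves, as for devices whose clocks are not aligned, there is no such cancellation. The usual remedy is to assume a smooth mean, estimate it and work with residuals \citep{YMW,LH,ZW,Xiao}. Recent work on optimal estimation and inference for the covariance includes \citet{GS}, \citet{TY}, \citet{YY} and \citet{CLH}. To our knowledge, none of these papers determines the loss caused by a rough mean.

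For synchronous designs, \citet{BH} show that the minimax rate in the supremum norm is
\begin{equation}\label{eq:a}
a(n,p)=p^{-\gamma}+\Big(\frac{\log(enp)}{np}\Big)^{\gamma/(2\gamma+1)}+n^{-1/2},
\end{equation}
whatever the mean. For deterministic asynchronous designs they centre at a preliminary estimate of the mean. In their remark on the effect of mean function estimation they suggest that this step may be unavoidable, and point out that its precise effect in the minimax sense is unknown. The model for their question is variance function estimation in nonparametric regression. There \citet{WBCL} showed that differences of neighbouring observations improve on the residual-based rate of \citet{HC}, and \citet{SGWH} showed that the rate changes again under random design.

In this paper we answer the question. Our starting point is the analysis of mean estimation by \citet{BHH}. Their idea is to let the bandwidth decrease to the order of the grid spacing, and to use only the absolute summability of the weights for the contribution of the processes. That contribution is then of order $n^{-1/2}$ without logarithmic factors, even for rough paths. We use this idea at two scales. Along each curve we smooth with bandwidths down to $1/p$. Across curves we remove the mean with bandwidths down to $1/(np)$, the spacing of the pooled design.

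In more detail, an $\alpha$-H\"older mean adds the term $(np)^{-2\alpha}$ to the rate in the least favourable design. This is polynomially smaller than $(np)^{-2\alpha/(2\alpha+1)}$, the order of the squared error of a rate-optimal smoother of the mean. For $\alpha<\gamma/(4\gamma+2)$ the new term dominates in a regime between the sparse and the dense case, and it delays the transition to the $\sqrt n$-rate. We also give upper and lower bounds for each individual design, in terms of the number of curves that are observed almost simultaneously with some other curve. These bounds match for all shifted grids.

Two of our tools come from the variance problem. Differencing, and the use of a bounded prior with Gaussian moments in the lower bound, follow \citet{WBCL}. Restricting to close pairs follows \citet{SGWH}. New difficulties arise because observations on one curve are dependent, because the neighbours of a curve change along the interval, and because the loss is the supremum norm. For the lower bound we let the mean imitate entire random curves, in such a way that all isolated curves become uninformative about many alternatives at once.

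Section \ref{sec:model} sets up the model and the estimator, and Section \ref{sec:rates} presents the upper and lower bounds. Section \ref{sec:clt} treats asymptotic normality and the construction of the weights. Section \ref{sec:disc} considers other designs and lists what remains open. The proofs are in Section \ref{sec:proofs} and in a short appendix.

\subsubsection*{Notation}

We put $N=np$ and $T=\{(x,y):0\le x\le y\le1\}$, and $\norm{\cdot}_r$ is the norm of $L_r(T)$, $1\le r\le\infty$. For random variables, $\norm{\cdot}_{(s)}$ is the $s$-th moment norm, and $\norm{\cdot}_{\psi_2}$ and $\norm{\cdot}_{\psi_1}$ are the sub-Gaussian and sub-exponential norms. For matrices we use the Frobenius norm $\norm{\cdot}_F$ and the operator norm $\norm{\cdot}_\op$, and $|\cdot|$ is the Euclidean norm of a vector. We write $(f\otimes g)(x,y)=f(x)g(y)$. The constants in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $r$ and on the constants in the assumptions. In particular they do not depend on $n$, $p$, the design or the tuning parameters.

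\section{The model, smoothness classes and block-centred estimators}\label{sec:model}

We observe
\begin{equation}\label{eq:model}
Y_{ij}=\mu(x_{ij})+Z_i(x_{ij})+\e_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,p,
\end{equation}
where $Z_1,\dots,Z_n$ are independent copies of a centred process $Z$ on $[0,1]$. The target is $\Gamma(x,y)=\E[Z(x)Z(y)]$, which by symmetry needs to be estimated on $T$ only. We call $i$ the row and $j$ the column of an observation.

\begin{assumption}[Design]\label{ass:design}
The design $\bx=(x_{ij})$ is deterministic and known, with $x_{ij}\in[(j-1)/p,\,j/p)$ for all $i,j$.
\end{assumption}

Nothing is assumed about the relation between different rows. A design is a \emph{shifted grid} if $x_{ij}=(j-1+t_i)/p$ with offsets $t_i\in[0,1)$. Equal offsets give a synchronous design, and $t_i=(i-1)/n$ gives the \emph{interleaved design}.

Let $\gamma>0$ and let $\ell$ be the largest integer strictly below $\gamma$. The H\"older norm of order $\gamma$ on $T$ is the largest supremum norm of the partial derivatives up to order $\ell$, plus the largest $(\gamma-\ell)$-H\"older seminorm of those of order $\ell$. As in \citet{MP} and \citet{BH}, we do not require smoothness across the diagonal. Fix $L>0$ and $C_Z\ge2$. The class $\mc P(\gamma)$ consists of the centred processes with continuous paths for which $\Gamma|_T$ has H\"older norm at most $L$ and
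\[
\norm{Z(x)}_{\psi_2}\le C_Z\norm{Z(x)}_{(2)},\qquad \norm{Z(x)-Z(y)}_{\psi_2}\le C_Z\norm{Z(x)-Z(y)}_{(2)}.
\]
It contains all Gaussian processes with such a kernel. With $\beta=\min(\gamma,1)/2$, the smoothness of $\Gamma$ gives
\begin{equation}\label{eq:incr}
\norm{Z(x)}_{\psi_2}\lesssim1,\qquad\norm{Z(x)-Z(y)}_{\psi_2}\lesssim|x-y|^\beta .
\end{equation}
For $0<\alpha\le1/2$, the class $\mc H(\alpha)$ consists of the functions $\mu$ on $[0,1]$ with $|\mu|\le L$ and $|\mu(x)-\mu(y)|\le L|x-y|^\alpha$. Smoother means need no separate treatment, since their effect on the rate already vanishes at $\alpha=1/4$. Throughout, $n\ge2$ and $p\ge4\ell+4$.

\begin{assumption}[Errors]\label{ass:errors}
The $\e_{ij}$ are centred, mutually independent and independent of the processes, and $\norm{\e_{ij}}_{\psi_2}\le C_\e$.
\end{assumption}

We call a bandwidth $h\le1/2$ \emph{admissible} if $ph$ is a positive multiple of $2\ell+2$, and we put $\lambda=\log(e/h)$. Each row has its own weights $w_{ijk}(x,y)$.

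\begin{assumption}[Weights]\label{ass:weights}
For each admissible $h$, the triangle $T$ is covered by disjoint rectangles in $[0,1]^2$, called cells, with side lengths in $[h,2h]$. On each cell $w_{ijk}(x,y)=u_{ij}(x)u'_{ik}(y)$, where $u_{ij}$ and $u'_{ik}$ are polynomials of degree at most $\ell$ with the following properties for $(x,y)$ in the cell.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $\sum_ju_{ij}(x)f(x_{ij})=f(x)$ and $\sum_ku'_{ik}(y)f(x_{ik})=f(y)$ for all polynomials $f$ of degree at most $\ell$.
\item\label{W2} There are sets $J,J'$ of $ph$ columns each, depending only on the cell, with $\max J<\min J'$, such that $u_{ij}=0$ for $j\notin J$ and $u'_{ik}=0$ for $k\notin J'$. Moreover $|x_{ij}-x|\le3h$ for $j\in J$ and $|x_{ik}-y|\le3h$ for $k\in J'$.
\item\label{W3} $|u_{ij}(x)|+|u'_{ik}(y)|\le C_w/(ph)$.
\end{enumerate}
\end{assumption}

Such weights exist for every design, see Lemma \ref{lem:weights} in Section \ref{sec:clt}.

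To remove the mean, fix an integer $2\le m\le n$. In each column $j$, sort the rows according to $x_{ij}$ and cut the sorted list into consecutive blocks with between $m$ and $2m-1$ elements. Let $B_j(i)$ be the block containing row $i$ and $m_{ij}$ its size, and put
\[
R_{ij}=Y_{ij}-\frac1{m_{ij}}\sum_{i'\in B_j(i)}Y_{i'j},\qquad
\kappa_{ijk}=1-\frac1{m_{ij}}-\frac1{m_{ik}}+\frac{\card(B_j(i)\cap B_k(i))}{m_{ij}m_{ik}} .
\]
Then $(1-1/m)^2\le\kappa_{ijk}\le1$. The \emph{block-centred estimator} is
\begin{equation}\label{eq:est}
\widehat\Gamma_{h,m}(x,y)=\frac1n\sum_{i=1}^n\sum_{j<k}w_{ijk}(x,y)\,\frac{R_{ij}R_{ik}}{\kappa_{ijk}} .
\end{equation}
The factor $\kappa_{ijk}$ is a degrees-of-freedom correction, similar in purpose to those used for variance components by \citet{KSS}. It accounts for the curves which the two blocks share. For a synchronous design and $m=n$ it equals $1-1/n$, and \eqref{eq:est} smooths the empirical covariance matrix. We shall use much smaller values of $m$, down to $m=2$.

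\section{Optimal rates of estimation for the covariance kernel}\label{sec:rates}

\subsubsection*{Upper bounds}

If the centred curves were fully observed, the error of the empirical covariance kernel would be
\[
G_n(x,y)=\frac1n\sum_{i=1}^n\big(Z_i(x)Z_i(y)-\Gamma(x,y)\big).
\]
The first result compares \eqref{eq:est} with this benchmark.

\begin{theorem}\label{thm:block}
Under Assumptions \ref{ass:design}--\ref{ass:weights}, the following bounds hold uniformly over $\mu\in\mc H(\alpha)$ and $Z\in\mc P(\gamma)$. We have $\E\norm{G_n}_\infty\lesssim n^{-1/2}$, and for all admissible $h$ and $2\le m\le n$,
\begin{equation}\label{eq:expansion}
\E\norm{\widehat\Gamma_{h,m}-\Gamma-G_n}_\infty\lesssim h^\gamma+\Big(\frac{\lambda}{Nh}\Big)^{1/2}+\Big(\frac mN\Big)^{2\alpha}+\Big(\frac{\lambda}{nm}\Big)^{1/2}+\frac{\lambda h^\beta}{\sqrt n}+\frac\lambda n .
\end{equation}
In particular, for admissible $h\simeq a(n,p)^{1/\gamma}$,
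\begin{equation}\label{eq:suprate}
\E\norm{\widehat\Gamma_{h,m}-\Gamma}_\infty\lesssim a(n,p)+\Big(\frac mN\Big)^{2\alpha}+\Big(\frac{\log n}{nm}\Big)^{1/2}.
\end{equation}
For $1\le r<\infty$ and $h=(2\ell+2)/p$,
\begin{equation}\label{eq:Lr}
\E\norm{\widehat\Gamma_{h,2}-\Gamma}_r\lesssim p^{-\gamma}+n^{-1/2}+N^{-2\alpha}.
\end{equation}
\end{theorem}

The terms involving $m$ are the bias and the noise caused by centring. The choices $m=2$ and $m\simeq\log n$, which we use below, do not require knowledge of $\alpha$.

Designs in which some curves are observed almost simultaneously allow faster rates. For two rows put
\[
d^+(i,i')=\max_j|x_{ij}-x_{i'j}|,\qquad d^-(i,i')=\min_{j,k}|x_{ij}-x_{i'k}|,
\]
and define
\begin{align}
\nu^\pm(\delta)&=1+\card\{i: d^\pm(i,i')\le\delta\text{ for some }i'\ne i\},\nonumber\\
\rho^\pm(\bx)&=\inf_{\delta\ge0}\max\big\{\delta^{2\alpha},\,a(\nu^\pm(\delta),p)\big\}.\label{eq:rho}
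\end{align}
Thus $\rho^\pm$ balances a tolerance $\delta$ against the synchronous rate for those curves which have a partner within this tolerance. Given $\delta$, choose a maximal collection $\mc M$ of disjoint pairs of rows with $d^+(i,i')\le2\delta$, and let
\begin{equation}\label{eq:pairs}
\widetilde\Gamma_{h,\delta}(x,y)=\frac1{2\card\mc M}\sum_{(i,i')\in\mc M}\sum_{j<k}w_{ijk}(x,y)(Y_{ij}-Y_{i'j})(Y_{ik}-Y_{i'k}),
\end{equation}
with $\widetilde\Gamma_{h,\delta}=0$ if $\mc M$ is empty.

\begin{theorem}\label{thm:pairs}
Under Assumptions \ref{ass:design}--\ref{ass:weights} there are $h$ and $\delta$, depending only on the design, $\alpha$ and $\gamma$, such that $\E\norm{\widetilde\Gamma_{h,\delta}-\Gamma}_\infty\lesssim\rho^+(\bx)$ uniformly over $\mu\in\mc H(\alpha)$ and $Z\in\mc P(\gamma)$.
\end{theorem}

\subsubsection*{Lower bounds}

Now let the errors be $\mc N(0,\sigma^2)$ with known $\sigma>0$. Define the minimax risk of a design by
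\[
\mc R_r(\bx)=\inf_{\widehat\Gamma}\ \sup_{\mu\in\mc H(\alpha),\,Z\in\mc P(\gamma)}\E\norm{\widehat\Gamma-\Gamma}_r,
\]
where the infimum extends over all estimators. Let $\mc R^0_r(\bx)$ be the corresponding risk when $\mu=0$ is known.

\begin{theorem}\label{thm:lower}
Every design which satisfies Assumption \ref{ass:design} has
\[
\mc R_\infty(\bx)\gtrsim\rho^-(\bx)\qquad\text{and}\qquad\mc R^0_\infty(\bx)\gtrsim a(n,p).
\]
The interleaved design has $\mc R_1(\bx)\gtrsim p^{-\gamma}+n^{-1/2}+N^{-2\alpha}$. These bounds remain true if $Z$ is restricted to be Gaussian.
\end{theorem}

Combining the three theorems gives the minimax rates. Suprema over $\bx$ refer to all designs which satisfy Assumption \ref{ass:design}.

\begin{corollary}\label{cor:main}
\begin{enumerate}[label=\normalfont(\roman*)]
\item For every design, $\mc R^0_\infty(\bx)\simeq a(n,p)$.
\item For every shifted grid, $\mc R_\infty(\bx)\simeq\rho^+(\bx)\simeq\rho^-(\bx)$. For the interleaved design this equals $a(n,p)+N^{-2\alpha}$ up to constants.
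\item For $1\le r<\infty$, $\sup_{\bx}\mc R_r(\bx)\simeq p^{-\gamma}+n^{-1/2}+N^{-2\alpha}$.
\item In the supremum norm,
\[
a(n,p)+N^{-2\alpha}\lesssim\sup_{\bx}\mc R_\infty(\bx)\lesssim(\log n)^{1/4}\big(a(n,p)+N^{-2\alpha}\big).
\]
The factor $(\log n)^{1/4}$ can be omitted if $N^{-2\alpha}\gtrsim(\log n/n)^{1/2}$ or $(\log n/N)^{2\alpha}\lesssim a(n,p)$.
\item The relation $\mc R_\infty(\bx)\simeq\mc R^0_\infty(\bx)$ holds uniformly over $n$, $p$ and $\bx$ if and only if $\alpha\ge\gamma/(4\gamma+2)$.
\end{enumerate}
\end{corollary}

\subsubsection*{Discussion}

\begin{remark}[Regimes in the rate]
Suppose that $\alpha<\gamma/(4\gamma+2)$. By part (iii), the worst-case rate in $L_r$ is
\[
\begin{cases}
p^{-\gamma},& p\lesssim n^{2\alpha/(\gamma-2\alpha)},\\
(np)^{-2\alpha},& n^{2\alpha/(\gamma-2\alpha)}\lesssim p\lesssim n^{1/(4\alpha)-1},\\
n^{-1/2},& p\gtrsim n^{1/(4\alpha)-1}.
\end{cases}
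\]
The middle regime has no counterpart for synchronous designs, where the dense case begins at $p\simeq n^{1/(2\gamma)}$. For $\gamma=2$ and $\alpha=1/8$, for instance, the $\sqrt n$-rate needs $p\gtrsim n$ rather than $p\gtrsim n^{1/4}$. The critical smoothness $\gamma/(4\gamma+2)$ has the same form as that of \citet{WBCL} for variance functions. The squared error $N^{-2\alpha/(2\alpha+1)}$ of a rate-optimal smoother of the mean would be negligible for all $p$ only if $\alpha\ge\gamma/(2\gamma+2)$.
\end{remark}

\begin{remark}[A synchronous subsample]
Let $t_i=0$ for $i\le n_0$ and $t_i=(i-1)/n$ for $i>n_0$, where $2\le n_0\le n$. Part (ii) gives
\[
\mc R_\infty(\bx)\simeq a(n,p)+\min\{N^{-2\alpha},a(n_0,p)\}.
\]
Hence synchronising $n_0$ devices improves the rate only if these devices alone already give an error below $N^{-2\alpha}$.
\end{remark}

\begin{remark}[Random offsets]\label{rem:random}
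Let $p\ge n^{1/(2\gamma)}\log n$, so that $a(\nu,p)\simeq\nu^{-1/2}$ for $\nu\le n+1$. Draw the offsets independently from the uniform distribution and then hold them fixed. In probability,
\[
\mc R_\infty(\bx)\simeq n^{-1/2}+(n^2p)^{-2\alpha/(4\alpha+1)} .
\]
To see this put $\delta_0=(n^2p)^{-1/(4\alpha+1)}$. If $\delta_0\ge1/N$, then $N^{-2\alpha}\le\delta_0^{2\alpha}\le n^{-1/2}$, and the rate is $n^{-1/2}$ because $\nu^-(2/N)\ge n/2$ (see Section \ref{sec:prooflower}). Otherwise $\nu^+(\delta_0)$ is of exact order $n^2p\delta_0=\delta_0^{-4\alpha}$ in probability, and $\delta_0$ balances \eqref{eq:rho}. Indeed, Markov's inequality bounds $\nu^+(\delta_0)$ from above. For the lower bound, divide $[0,1)$ into intervals of length $p\delta_0$ and count those containing at least two offsets. This count has mean of order $n^2p\delta_0$ and, by negative correlation, variance at most its mean. Formally setting $p=1$ gives the rate of \citet{SGWH} for a constant variance.
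\end{remark}

\section{Asymptotic normality and local polynomial weights}\label{sec:clt}

\subsubsection*{Asymptotic normality}

When the right-hand side of \eqref{eq:expansion} is $o(n^{-1/2})$, neither the mean nor the design affects the limit law.

\begin{theorem}\label{thm:clt}
Let Assumptions \ref{ass:design}--\ref{ass:weights} hold with $\mu\in\mc H(\alpha)$ and a fixed $Z\in\mc P(\gamma)$. Suppose that, as $n\to\infty$,
\[
\sqrt n\,h^\gamma\to0,\qquad\sqrt n\Big(\frac mN\Big)^{2\alpha}\to0,\qquad\frac{\lambda}{\min(ph,m,\sqrt n)}\to0 .
\]
Then $\sqrt n(\widehat\Gamma_{h,m}-\Gamma)$ converges in distribution in $\ell^\infty(T)$ to the centred Gaussian process with covariance $\operatorname{Cov}(Z(x)Z(y),Z(x')Z(y'))$. Such $h$ and $m$ exist whenever $p/(n^{1/(2\gamma)}\log n)\to\infty$ and $N/(n^{1/(4\alpha)}\log n)\to\infty$.
\end{theorem}

The last condition is sharp up to the logarithm. By Theorem \ref{thm:lower}, no estimator attains the $\sqrt n$-rate uniformly in the interleaved design if $N/n^{1/(4\alpha)}\to0$.

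\subsubsection*{Local polynomial weights}

Averages of local interpolation polynomials provide the required weights.

\begin{lemma}\label{lem:weights}
Every design which satisfies Assumption \ref{ass:design} admits weights satisfying Assumption \ref{ass:weights}, with $C_w$ depending only on $\ell$.
\end{lemma}

The construction is given in the appendix.

\section{Discussion}\label{sec:disc}

The upper bounds extend to any deterministic design in which each row has at least one point in each of the $p$ intervals of Assumption \ref{ass:design}, since surplus points can be discarded. After multiplying $p$ by a constant, this covers rows generated by different design densities that are uniformly bounded away from zero. The worst-case statements in Corollary \ref{cor:main} therefore hold for this larger class of designs as well.

The situation is different if all $x_{ij}$ are independent and uniform on $[0,1]$ and the risk is averaged over the design. Then the usual pointwise rate is attained for every bounded measurable mean. Fix $z\in T$ and a kernel $w$ on $T$ which is bounded by $Ch^{-2}$, is supported within distance $Ch$ of $z$ and reproduces polynomials of degree $\ell$ at $z$. Put
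\[
S_{ii'}=\frac1{p(p-1)}\sum_{j\ne k}w(x_{ij},x_{i'k})Y_{ij}Y_{i'k},\qquad
\Gamma^*(z)=\frac1n\sum_iS_{ii}-\frac1{n(n-1)}\sum_{i\ne i'}S_{ii'} .
\]
Then $\E\Gamma^*(z)=\iint w\,\Gamma$, whatever $\mu$ is. The number of non-zero terms in $S_{ii'}$ has second moment $\lesssim(ph)^2+(ph)^4$, so $\operatorname{Var}\Gamma^*(z)\lesssim n^{-1}(1+(ph)^{-2})$. This gives the root mean squared error $n^{-1/2}+(np^2)^{-\gamma/(2\gamma+2)}$. In contrast to Remark \ref{rem:random}, the position of one point now says nothing about the other points in its row.

Some questions remain open. We do not know the exact worst-case rate in the supremum norm inside the window left by Corollary \ref{cor:main}(iv), which is contained in $(\log n)^{-2\alpha}\lesssim\sqrt n\,N^{-2\alpha}\lesssim(\log n)^{1/2}$. For designs other than shifted grids, $\rho^-$ and $\rho^+$ can be of different orders, and we have no formula for the risk of each such design. Finally, deterministic designs with a bounded number of points per curve require pooling and are not treated here.

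\section{Proofs}\label{sec:proofs}

We use the standard facts that $\norm{\xi\eta}_{\psi_1}\le\norm\xi_{\psi_2}\norm\eta_{\psi_2}$ and that, for independent centred $\xi_i$, real $c_i$ and $s\ge2$,
\begin{equation}\label{eq:bern}
\Big\|\sum_ic_i\xi_i\Big\|_{(s)}\lesssim\sqrt s\,|c|\max_i\norm{\xi_i}_{\psi_2},\qquad
\Big\|\sum_ic_i\xi_i\Big\|_{(s)}\lesssim\big(\sqrt s\,|c|+s\max_i|c_i|\big)\max_i\norm{\xi_i}_{\psi_1}.
\end{equation}
These are the moment forms of the Hoeffding and Bernstein inequalities \citep[Chapter 2]{Ver}.

\subsection{Two auxiliary bounds}

\begin{lemma}\label{lem:bilinear}
Let $(\xi_i,\eta_i)$, $i\le n$, be independent pairs of centred variables with $\psi_2$-norms at most $1$. For every $n\times n$ matrix $A$ and $s\ge2$,
\[
\norm{\xi^\top A\eta-\E\,\xi^\top A\eta}_{(s)}\lesssim\sqrt s\,\norm A_F+s\norm A_\op .
\]
\end{lemma}

\begin{proof}
The diagonal part is covered by \eqref{eq:bern}. The off-diagonal part is four times the average, over all subsets $I\subset\{1,\dots,n\}$, of $\sum_{i\in I,i'\notin I}A_{ii'}\xi_i\eta_{i'}$. For fixed $I$ this is a centred quadratic form in the independent variables $(\xi_i)_{i\in I}$ and $(\eta_{i'})_{i'\notin I}$. Its matrix has Frobenius and operator norms no larger than those of $A$. The Hanson--Wright inequality \citep[Theorem 1.1]{RV}, in its moment form, gives the asserted bound for each $I$. Minkowski's inequality completes the proof.
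\end{proof}

\begin{lemma}\label{lem:G}
Suppose that $Z$ has continuous paths and satisfies \eqref{eq:incr}. Then, with suprema over $[0,1]^2$,
\[
\E\sup_z|G_n(z)|\lesssim n^{-1/2},\qquad\E\sup_{|z-z'|\le3h}|G_n(z)-G_n(z')|\lesssim\lambda h^\beta n^{-1/2}.
\]
Moreover, $\sqrt nG_n$ converges in distribution in $C([0,1]^2)$ to the process in Theorem \ref{thm:clt}.
\end{lemma}

\begin{proof}
By \eqref{eq:incr} and \eqref{eq:bern}, $\norm{\sqrt nG_n(z)}_{\psi_1}\lesssim1$ and $\norm{\sqrt n(G_n(z)-G_n(z'))}_{\psi_1}\lesssim|z-z'|^\beta$. The $t$-packing numbers of the square in the metric $|z-z'|^\beta$ are $\lesssim t^{-2/\beta}$ for $t\le1$. The chaining inequality in \citet[Theorem 2.2.4]{VW}, applied with $\psi(t)=e^t-1$, therefore bounds the expected oscillation of $\sqrt nG_n$ over distances at most $\eta\le2$ in this metric by a multiple of
\[
\int_0^\eta\log(e/t)\,\mathrm dt+\eta\log(e/\eta)\lesssim\eta\log(e/\eta).
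\]
This gives both bounds, and also tightness. The finite-dimensional distributions converge by the central limit theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:block}}

Put $q=ph$ and $W_{ij}=Z_i(x_{ij})+\e_{ij}$. Let $W_j,\mu_j\in\mathbb R^n$ be the $j$-th columns of $(W_{ij})$ and $(\mu(x_{ij}))$. Let $P_j$ be the orthogonal projection which averages within the blocks of column $j$, and put $e_j=(I-P_j)\mu_j$. Fix a cell and a point $z=(x,y)$ in it, and let $D_{jk}=\diag_i(w_{ijk}(z)/\kappa_{ijk})$. Then $\widehat\Gamma_{h,m}(z)=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\frac1n\sum_{j<k}e_j^\top D_{jk}e_k,&
I_2&=\frac1n\sum_{j<k}\big(e_j^\top D_{jk}(I-P_k)W_k+W_j^\top(I-P_j)D_{jk}e_k\big),\\
I_3&=\frac1n\sum_{i}\sum_{j<k}w_{ijk}(z)W_{ij}W_{ik},&
I_4&=\frac1n\sum_{j<k}W_j^\top A_{jk}W_k,
\end{align*}
and $A_{jk}=(I-P_j)D_{jk}(I-P_k)-\diag_i(w_{ijk}(z))$. By \ref{W2} and \ref{W3}, at most $q^2$ pairs $(j,k)$ contribute, and $\norm{D_{jk}}_\op\lesssim q^{-2}$.

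\medskip\noindent\emph{Step 1: the terms involving the mean.}
Let $\Delta_{ij}$ be the diameter of $\{x_{i'j}:i'\in B_j(i)\}$. The blocks are consecutive and column $j$ lies in an interval of length $1/p$, so the diameters of its blocks sum to at most $1/p$. Each block has fewer than $2m$ elements. Hence Jensen's inequality gives
\begin{equation}\label{eq:diam}
\frac1n\sum_i\Delta_{ij}^t\le\Big(\frac{2m}N\Big)^t,\qquad0<t\le1 .
\end{equation}
Since the $i$-th entry of $e_j$ is at most $L\Delta_{ij}^\alpha$ in absolute value and $2\alpha\le1$, we get $|e_j|^2\lesssim n(m/N)^{2\alpha}$. Consequently $|I_1|\lesssim(m/N)^{2\alpha}$. The entries of each $W_j$ are independent, centred and sub-Gaussian. So $\E I_2=0$, and Minkowski's inequality over $(j,k)$ together with \eqref{eq:bern} gives
\begin{equation}\label{eq:I2}
\norm{I_2}_{(s)}\lesssim\Big(\frac sn\Big)^{1/2}\Big(\frac mN\Big)^\alpha\le\frac sn+\Big(\frac mN\Big)^{2\alpha}.
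\end{equation}

\noindent\emph{Step 2: the bias.}
For $j<k$, independence of the rows and of the errors gives
\[
\E\big[((I-P_j)W_j)_i\,((I-P_k)W_k)_i\big]=\sum_{i'}c_{i'}\Gamma(x_{i'j},x_{i'k}),\qquad c_{i'}=(I-P_j)_{ii'}(I-P_k)_{ii'} .
\]
Here $\sum_{i'}c_{i'}=\kappa_{ijk}$. For $i'\ne i$, the coefficient $c_{i'}$ equals $1/(m_{ij}m_{ik})$ if $i'\in B_j(i)\cap B_k(i)$ and vanishes otherwise, so $\sum_{i'\ne i}|c_{i'}|\le1/m$. All arguments of $\Gamma$ lie in $T$, where $\Gamma$ is H\"older of order $2\beta$. After division by $\kappa_{ijk}$, the expectation thus differs from $\Gamma(x_{ij},x_{ik})$ by $\lesssim m^{-1}(\Delta_{ij}^{2\beta}+\Delta_{ik}^{2\beta})$. By \eqref{eq:diam},
\[
|\E I_4|\lesssim m^{-1}(m/N)^{2\beta}\le h^\gamma+n^{-1}.
\]
For the last inequality, note that the middle expression is $1/N$ if $\gamma\ge1$ and at most $p^{-\gamma}$ if $\gamma<1$.

For $z\in T$, Taylor expansion on the convex set $T$ and \ref{W1}--\ref{W3} give $|\E I_3-\Gamma(z)|\lesssim h^\gamma$. Altogether,
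\begin{equation}\label{eq:bias}
\norm{\E\widehat\Gamma_{h,m}-\Gamma}_\infty\lesssim h^\gamma+n^{-1}+(m/N)^{2\alpha}.
\end{equation}

\noindent\emph{Step 3: the noise from centring.}
We have
\[
A_{jk}=\big(D_{jk}-\diag_i(w_{ijk}(z))\big)-P_jD_{jk}-D_{jk}P_k+P_jD_{jk}P_k .
\]
Now $|1/\kappa_{ijk}-1|\lesssim1/m$, and $\norm{P_j}_F^2$ is the number of blocks, which is at most $n/m$. Therefore $\norm{A_{jk}}_F\lesssim q^{-2}(n/m)^{1/2}$ and $\norm{A_{jk}}_\op\lesssim q^{-2}$. Lemma \ref{lem:bilinear} and Minkowski's inequality yield
\begin{equation}\label{eq:I4}
\norm{I_4-\E I_4}_{(s)}\lesssim\Big(\frac s{nm}\Big)^{1/2}+\frac sn .
\end{equation}

\noindent\emph{Step 4: the known-mean term.}
Write $I_3=n^{-1}\sum_iU_iU_i'$ with $U_i=\sum_ju_{ij}(x)W_{ij}$ and $U_i'=\sum_ku'_{ik}(y)W_{ik}$. By \ref{W1},
\[
U_i-Z_i(x)=\sum_ju_{ij}(x)\big(Z_i(x_{ij})-Z_i(x)\big)+\sum_ju_{ij}(x)\e_{ij}.
\]
For the first sum we use only $\sum_j|u_{ij}(x)|\lesssim1$ and \eqref{eq:incr}. For the second we use independence and $\sum_ju_{ij}(x)^2\lesssim1/q$. This gives $\norm{U_i-Z_i(x)}_{\psi_2}\lesssim h^\beta+q^{-1/2}$, and likewise for $U_i'$. It follows that $\norm{U_iU_i'-Z_i(x)Z_i(y)}_{\psi_1}\lesssim h^\beta+q^{-1/2}$. By \eqref{eq:bern},
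\begin{equation}\label{eq:I3}
\norm{I_3-\E I_3-G_n(z)}_{(s)}\lesssim\big(h^\beta+q^{-1/2}\big)\Big(\frac sn\Big)^{1/2}+\frac sn .
\end{equation}

\noindent\emph{Step 5: integration and suprema.}
The bounds \eqref{eq:I2}--\eqref{eq:I3} with $s=\max(r,2)$, the bound $\norm{G_n(z)}_{(s)}\lesssim n^{-1/2}$ for this $s$, and Fubini's theorem prove \eqref{eq:Lr}.

For the supremum norm, note that on each cell $S=\widehat\Gamma_{h,m}-\E\widehat\Gamma_{h,m}$ is a polynomial of degree at most $\ell$ in each variable. Let $\Pi$ denote tensor product interpolation at $(\ell+1)^2$ equispaced interior nodes of the cell. This operator reproduces $S$ and constants, and its norm with respect to the supremum norm depends only on $\ell$. Hence
\[
S-G_n=\Pi(S-G_n)+(\Pi G_n-G_n).
\]
By Lemma \ref{lem:G}, the expected supremum of the second term over all cells is $\lesssim\lambda h^\beta n^{-1/2}$. The first term is bounded by a multiple of the maximum of $|S-G_n|$ over all nodes, of which there are $\lesssim h^{-2}$. With $s=2\lambda$, the expectation of this maximum is at most $(Ch^{-2})^{1/s}\lesssim1$ times the largest $s$-th moment norm. The bounds \eqref{eq:I2}, \eqref{eq:I4} and \eqref{eq:I3} hold at every point of a cell. Together with \eqref{eq:bias} they prove \eqref{eq:expansion}.

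Finally, $a(n,p)^{1/\gamma}$ is of the order of
\[
\bar h=\max\big\{p^{-1},\ (\log(eN)/N)^{1/(2\gamma+1)},\ n^{-1/(2\gamma)}\big\}\in[1/p,1].
\]
The admissible bandwidths range from $(2\ell+2)/p$ to at least $1/4$, with consecutive ratios at most $2$, so there is one with $h\simeq\bar h$. For it we have $\lambda\lesssim\log(en)$, $\lambda/(Nh)\lesssim\bar h^{2\gamma}$ and $\lambda h^\beta\lesssim1$. This proves \eqref{eq:suprate}.\qed

\subsection{Proof of Theorem \ref{thm:pairs}}

Fix $\delta\ge0$ and let $\nu=\card\mc M$. Suppose that row $i$ is unpaired but $d^+(i,i')\le\delta$ for some $i'\ne i$. By maximality of $\mc M$, row $i'$ is paired. Two unpaired rows cannot share such a neighbour $i'$, because they would be within $2\delta$ of each other. Hence $\nu^+(\delta)\le4\nu+1$. If $\nu=0$, then $a(\nu^+(\delta),p)\ge1$ and the zero estimator is sufficient. So let $\nu\ge1$. We may also assume $\delta\le1$, since $\delta=1$ already makes all rows neighbours.

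For $(i,i')\in\mc M$ write $(Y_{ij}-Y_{i'j})/\sqrt2=\tilde e_{ij}+\widetilde W_{ij}$, where $|\tilde e_{ij}|\lesssim\delta^\alpha$ and $\widetilde W_{ij}=(W_{ij}-W_{i'j})/\sqrt2$. The $\nu$ rows of $\widetilde W$ are independent. Decompose \eqref{eq:pairs} as in the previous proof, with $\nu$ in place of $n$. There is now no term $I_4$, and as before $|I_1|\lesssim\delta^{2\alpha}$ and $\norm{I_2}_{(s)}\lesssim s/\nu+\delta^{2\alpha}$.

For $j<k$ we have
\[
\E\widetilde W_{ij}\widetilde W_{ik}=\tfrac12\Gamma(x_{ij},x_{ik})+\tfrac12\Gamma(x_{i'j},x_{i'k}).
\]
This differs from $\Gamma(x_{ij},x_{ik})$ by $\lesssim\min(\delta,1/p)^{2\beta}\le h^\gamma+\delta^{2\alpha}$. So the bias is $\lesssim h^\gamma+\delta^{2\alpha}$.

The processes $\widetilde Z_i=(Z_i-Z_{i'})/\sqrt2$ are i.i.d., have kernel $\Gamma$ and satisfy \eqref{eq:incr}. By \ref{W2}, the points of both rows which carry weight are within $3h$ of $x$ or $y$, respectively. Steps 4 and 5 therefore apply with $\widetilde Z_i$ in place of $Z_i$. For admissible $h\simeq a(\nu,p)^{1/\gamma}$ they give
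\[
\E\norm{\widetilde\Gamma_{h,\delta}-\Gamma}_\infty\lesssim\delta^{2\alpha}+a(\nu,p)\lesssim\delta^{2\alpha}+a(\nu^+(\delta),p).
\]
Here we used that $a(\cdot,p)$ is decreasing and $a(\nu,p)\lesssim a(5\nu,p)$. It remains to choose $\delta$ nearly optimal in \eqref{eq:rho}.\qed

\subsection{Proof of Theorem \ref{thm:lower} (optimality)}\label{sec:prooflower}

Below, $c>0$ is a sufficiently small constant. The letters $g,g_1,g_2,\dots$ denote independent standard normal variables. We fix a smooth function $\phi$ with compact support in $(0,1)$, $0\le\phi\le1$ and $\phi(1/2)=1$.

\medskip\noindent\emph{Step 1: the discretisation term.}
Let $\mu=0$ and $Z^\pm(x)=(cp^{-\gamma})^{1/2}g\,\big(\phi(2px)\pm\phi(2px-1)\big)$. Both processes belong to $\mc P(\gamma)$ and vanish outside $[0,1/p)$. Each row has exactly one point in this interval, and the two bumps have disjoint supports. So the two laws of the data coincide, while the kernels differ by $2cp^{-\gamma}$ in the supremum norm. Hence $\mc R^0_\infty(\bx)\gtrsim p^{-\gamma}$ for every design.

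For a shifted grid, the Gaussian processes with kernels $cp^{-\gamma}$ and $cp^{-\gamma}\cos(2\pi p(x-y))$ also give the same law of the data. These kernels are at distance $cp^{-\gamma}/2$ in $L_1(T)$, so $\mc R^0_1(\bx)\gtrsim p^{-\gamma}$.

\medskip\noindent\emph{Step 2: the hypotheses.}
Let $0<\delta\le2/N$. Let $\mc S$ be the set of rows $i$ with $d^-(i,i')>\delta$ for all $i'\ne i$, and put $\nu=\nu^-(\delta)=1+n-\card\mc S$. Write $b=(\log(e\nu p)/(\nu p))^{\gamma/(2\gamma+1)}$. We use two constructions.
\begin{enumerate}[label=(\Alph*)]
\item Put $M=1$, $\phi_1\equiv1$, $\omega=1$ and $v=c\min(\delta^{2\alpha},\nu^{-1/2})$.
\item If $b>\max(p^{-\gamma},\nu^{-1/2})$, put $h=b^{1/\gamma}\in(1/p,1]$, $M=\lceil1/h\rceil$, $\phi_l(x)=\phi(Mx-l+1)$ for $1\le l\le M$, $\omega=ph$ and $v=c\min(\delta^{2\alpha},b)$.
\end{enumerate}
In both cases
\begin{equation}\label{eq:params}
M\le2p,\quad vM^\gamma\lesssim c,\quad1\le\omega\lesssim\log(eN),\quad\nu v^2\omega\lesssim c^2\log(2M),\quad\log(2M)\lesssim\nu .
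\end{equation}
This is clear for (A). For (B) it follows from $\nu b^2ph=\log(e\nu p)\simeq\log(2M)$ and $b>\nu^{-1/2}$. The latter inequality gives both $ph<\log(e\nu p)$ and $M\le2\nu^{1/(2\gamma)}$.

For each of the $2M$ labels $\theta=(l,\pm)$ define
\[
Z^\theta=(L/2)^{1/2}g+\sqrt v\Big(g_l(1\pm\phi_l)+\sum_{l'\ne l}g_{l'}\phi_{l'}\Big).
\]
Its kernel is $\Gamma_\theta=\Gamma_0\pm vH_l$, where
\[
\Gamma_0=\frac L2+v\Big(1+\sum_{l'}\phi_{l'}\otimes\phi_{l'}\Big),\qquad H_l=\phi_l\otimes1+1\otimes\phi_l .
\]
The $\phi_l$ have disjoint supports, so the H\"older norm of $\Gamma_\theta$ is at most $L/2+CvM^\gamma\le L$. Thus $Z^\theta\in\mc P(\gamma)$. Evaluation on the diagonal, at a point where $\phi_l=1$, shows that different $\Gamma_\theta$ are at distance at least $2v$ in the supremum norm. In case (A) the same holds in $L_1(T)$.

\medskip\noindent\emph{Step 3: a prior on the mean.}
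Put $Q=\lceil1/\alpha\rceil$. The $Q$-point Gauss--Hermite quadrature rule is the law of a bounded random variable $\xi$ whose first $2Q-1$ moments are those of $\mc N(0,1)$. Let $\xi_{il}$ be independent copies of $\xi$. Under the label $\theta=(l,\pm)$ set
\[
V_i=\sqrt v\Big(\xi_{il}(1\mp\phi_l)+\sum_{l'\ne l}\xi_{il'}\phi_{l'}\Big),\qquad
\mu(x)=\sum_{i\in\mc S}V_i(x)\Big(1-\frac2\delta\min_j|x-x_{ij}|\Big)_+ .
\]
Note that the sign is opposite to that in $Z^\theta$. The summands of $\mu$ have disjoint supports. We have $\mu(x_{ij})=V_i(x_{ij})$ for $i\in\mc S$ and $\mu(x_{ij})=0$ for $i\notin\mc S$.

Furthermore $|V_i|\lesssim\sqrt v$, and $V_i$ has Lipschitz constant $\lesssim\sqrt v\,M\lesssim\sqrt v/\delta$, since $M\le2p\le2/\delta$. Therefore $|\mu|\lesssim\sqrt c$ and
\[
|\mu(x)-\mu(y)|\lesssim\sqrt v\,\min(1,|x-y|/\delta)\le\sqrt c\,|x-y|^\alpha .
\]
So the prior is supported on $\mc H(\alpha)$. Let $\mathbb P_\theta$ be the resulting mixture law of the data. The rows are independent under $\mathbb P_\theta$.

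\medskip\noindent\emph{Step 4: comparison with a Gaussian prior.}
Let $\mathbb P'_\theta$ be defined in the same way, but with standard normal $\xi_{il}$. Fix a row and identify functions with their vectors of values at its design points. Put $\Sigma_*=\sigma^2I+(L/2)11^\top$ and $|f|_*^2=f^\top\Sigma_*^{-1}f$. Then
\begin{equation}\label{eq:star}
|1|_*^2\le2/L,\qquad|\phi_l|_*^2\lesssim\omega .
\end{equation}
In case (B) the second bound holds because $\Sigma_*\succeq\sigma^2I$ and the support of $\phi_l$ contains at most $ph+2$ points of the row.

Let $\varphi$ be the standard normal density. Taylor's formula in $L_1(\mathbb R)$ gives
\[
\Big\|\varphi(\cdot-t)-\sum_{k<2Q}\frac{(-t)^k}{k!}\varphi^{(k)}\Big\|_{L_1(\mathbb R)}\le C_Q\,t^{2Q}.
\]
Since the moments match, the laws of $g+t\xi$ and $g+tg_1$ are at total variation distance $\lesssim t^{2Q}$.

Now replace the variables $\xi_{il'}$ by normal ones, one at a time. The row concerned is the sum of three independent vectors: an $\mc N(0,\Sigma_*)$ vector, the term $\xi_{il'}f$, and a remainder. By \eqref{eq:star}, $|f|_*^2\lesssim v\omega$. Multiplying by $\Sigma_*^{-1/2}$ reduces the comparison to the one-dimensional case with $t=|f|_*$, and adding the remainder cannot increase the distance. There are at most $nM\le2N$ replacements, and $v\le c(2/N)^{2\alpha}$. Hence
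\begin{equation}\label{eq:tv}
\operatorname{TV}(\mathbb P_\theta,\mathbb P'_\theta)\lesssim N(v\omega)^Q\lesssim c^QN^{1-2\alpha Q}\log^Q(eN)\lesssim c^Q .
\end{equation}
For small $c$ this is at most $1/8$.

\medskip\noindent\emph{Step 5: isolated rows carry no information.}
With normal coefficients, $V_i$ has the kernel $\Gamma_0-L/2\mp vH_l$. So under $\mathbb P'_\theta$, a row in $\mc S$ is centred Gaussian with covariance matrix $\sigma^2I+2\Gamma_0-(L/2)11^\top$. This does not depend on $\theta$.

Let $\mathbb P'_0$ be the law with independent rows which agrees with $\mathbb P'_\theta$ on $\mc S$, and under which the other rows are $\mc N(0,\Sigma_0)$ with $\Sigma_0=\sigma^2I+\Gamma_0\succeq\Sigma_*$. For a row outside $\mc S$ put $A=\pm v\Sigma_0^{-1/2}H_l\Sigma_0^{-1/2}$. By \eqref{eq:star} and \eqref{eq:params},
\[
\norm A_F^2\le4v^2|1|_*^2|\phi_l|_*^2\lesssim v^2\omega\lesssim c^2 .
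\]
For small $c$ the eigenvalues of $A$ lie in $[-1/2,1/2]$. The Kullback--Leibler divergence of this row is then $\frac12(\operatorname{tr}A-\log\det(I+A))\le\frac12\norm A_F^2$. There are $\nu-1$ such rows, so by \eqref{eq:params} and for small $c$,
\[
\KL(\mathbb P'_\theta,\mathbb P'_0)\le\tfrac16\log(2M).
\]

We conclude by Fano's argument. Suppose that a test for $\theta$ has average success probability $\pi$ under the $\mathbb P'_\theta$. Under $\mathbb P'_0$ its average success probability is $1/(2M)$. By data processing, the Kullback--Leibler divergence of $\mathrm{Ber}(\pi)$ from $\mathrm{Ber}(1/(2M))$ is at most $\frac16\log(2M)$. For $\pi\ge3/4$ this divergence exceeds $\frac16\log(2M)$, for every $M\ge1$. So $\pi<3/4$. By \eqref{eq:tv}, every test errs with average probability at least $1/8$ under the $\mathbb P_\theta$.

Applying this to the test which selects the $\Gamma_\theta$ nearest to an estimator gives $\mc R_\infty(\bx)\ge v/8$, and in case (A) also $\mc R_1(\bx)\ge v/8$. Together with Step 1, for $0<\delta\le2/N$,
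\begin{equation}\label{eq:lowerdelta}
\mc R_\infty(\bx)\gtrsim\min\{\delta^{2\alpha},a(\nu^-(\delta),p)\},\qquad\mc R_1(\bx)\gtrsim\min\{\delta^{2\alpha},\nu^-(\delta)^{-1/2}\}.
\end{equation}

\noindent\emph{Step 6: conclusion.}
Run the same argument with $\mc S=\emptyset$, $\mu=0$ and $\nu=n+1$. Steps 3 and 4 are then not needed, apart from \eqref{eq:star}, and $\delta^{2\alpha}$ can be dropped from the definition of $v$. This gives $\mc R^0_\infty(\bx)\gtrsim a(n,p)$ and $\mc R^0_1(\bx)\gtrsim n^{-1/2}$.

If $\delta\ge2/N$, the first points of the rows in $\mc S$ are more than $2/N$ apart within an interval of length $1/p$. So $\card\mc S\le n/2+1$ and $\nu^-(\delta)\ge n/2$. Then $\mc R_\infty(\bx)\gtrsim a(n,p)\gtrsim a(\nu^-(\delta),p)$, and the first bound in \eqref{eq:lowerdelta} holds for all $\delta>0$.

The function $a(\nu^-(\delta),p)$ is non-increasing in $\delta$ and bounded away from zero. Let $\delta_*>0$ be the infimum of all $\delta$ with $\delta^{2\alpha}\ge a(\nu^-(\delta),p)$. Letting $\delta\uparrow\delta_*$ in \eqref{eq:lowerdelta} gives $\mc R_\infty(\bx)\gtrsim\delta_*^{2\alpha}$. Letting $\delta\downarrow\delta_*$ in \eqref{eq:rho} gives $\rho^-(\bx)\le\delta_*^{2\alpha}$. Hence $\mc R_\infty(\bx)\gtrsim\rho^-(\bx)$.

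For the interleaved design, $\nu^-(1/(2N))=1$, so \eqref{eq:lowerdelta} gives $\mc R_1(\bx)\gtrsim N^{-2\alpha}$. The terms $p^{-\gamma}$ and $n^{-1/2}$ were obtained above.\qed

\subsection{Proofs of Corollary \ref{cor:main} and Theorem \ref{thm:clt}}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) If $\mu=0$ is known, then $I_3$ is itself an estimator, and Steps 2, 4 and 5 of the proof of Theorem \ref{thm:block} bound its risk by a multiple of $a(n,p)$. The lower bound is in Theorem \ref{thm:lower}.

(ii) For a shifted grid, $p\,d^+(i,i')=|t_i-t_{i'}|$ and $p\,d^-(i,i')=\min(|t_i-t_{i'}|,1-|t_i-t_{i'}|)$. A row which is counted by $\nu^-(\delta)$ but not by $\nu^+(\delta)$ has its offset within $p\delta$ of $0$ or of $1$. There is at most one such row at each end. Thus $\nu^+\le\nu^-\le\nu^++2\le3\nu^+$ and $\rho^+\simeq\rho^-$, and Theorems \ref{thm:pairs} and \ref{thm:lower} apply. For the interleaved design, $\nu^\pm(\delta)$ equals $1$ for $\delta<1/N$ and $n+1$ otherwise.

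(iii) Combine \eqref{eq:Lr} with Theorem \ref{thm:lower}.

(iv) and (v) The lower bound in (iv) follows from (ii). The two conditions under which the logarithm can be omitted come from \eqref{eq:suprate} with $m=2$ and $m\simeq\log n$, respectively.

If $\alpha\ge\gamma/(4\gamma+2)$, then
\[
(\log n/N)^{2\alpha}\le(\log(eN)/N)^{\gamma/(2\gamma+1)}\le a(n,p).
\]
This gives (iv) in this case, and the sufficiency in (v).

If $\alpha<\gamma/(4\gamma+2)$, then $\alpha<1/4$. The choice $m\simeq(\log n)^{1/(4\alpha+1)}$ in \eqref{eq:suprate} loses at most the factor $(\log n)^{2\alpha/(4\alpha+1)}\lesssim(\log n)^{1/4}$, which completes (iv). For $p\simeq n^{1/(2\gamma)}$ we have $a(n,p)\lesssim(\log n/n)^{1/2}$, whereas $N^{-2\alpha}\simeq n^{-\alpha(2\gamma+1)/\gamma}$ is larger by a power of $n$. By (i) and (ii), the interleaved design shows the necessity in (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
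The conditions imply $h\to0$ and hence $\lambda h^\beta\to0$. So every term on the right of \eqref{eq:expansion} is $o(n^{-1/2})$, and Lemma \ref{lem:G} and Slutsky's theorem give the limit. For the last assertion take $h\simeq n^{-1/(2\gamma)}/k_n$ and $m\simeq k_n\log n$, where $k_n\to\infty$ sufficiently slowly.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:weights}}

Write $q=ph=(2\ell+2)q_0$ and $K=\lfloor p/q\rfloor\ge2$. For $1\le k\le K$ define the window $J_k=\{(k-1)q+1,\dots,kq\}$. Each window contains the $q_0$ disjoint index sets
\[
\{(k-1)q+t+2q_0s:\ s=0,\dots,\ell\},\qquad t=1,\dots,q_0 .
\]
In any row, the design points belonging to one of these sets are at least $(2q_0-1)/p\ge h/(2\ell+2)$ apart. Their Lagrange basis polynomials are therefore bounded by $(6\ell+6)^\ell$ at every $x$ which is within $3h$ of all these points.

If $j$ belongs to one of the sets, let $u^{(k)}_{ij}$ be $1/q_0$ times the Lagrange basis polynomial of $x_{ij}$ within that set. Otherwise put $u^{(k)}_{ij}=0$. These weights average $q_0$ interpolation formulas. So they reproduce polynomials of degree at most $\ell$, and they are $\lesssim1/q$ at the points $x$ just described.

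Let $E_k=[(k-1)h,kh)$ for $k<K$ and $E_K=[(K-1)h,1]$. The cells are the rectangles $E_k\times E_{k'}$ with $k\le k'$. On such a cell take
\[
(u,u')=\begin{cases}
(u^{(k)},u^{(k')}),&k<k',\\
(u^{(k)},u^{(k+1)}),&k=k'<K,\\
(u^{(K-1)},u^{(K)}),&k=k'=K.
\end{cases}
\]
In each case the first window precedes the second, and the design points in the two windows are within $3h$ of $x$ and of $y$, respectively. This proves \ref{W1}--\ref{W3}.\qed

\end{document}
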